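# A short proof of non-extinction for the Fleming–Viot particle system in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bieniek, Burdzy and Finch proved that the Brownian Fleming–Viot system of $N$ particles makes finitely many jumps in finite time in every bounded Lipschitz domain whose Lipschitz constant is below an explicit number $c(N,d)$. We give a short, elementary proof with the same constant. A particle cannot die while the Brownian motion driving it stays in a suitable cone, and a renewal estimate shows that, at every time, at least one of $N$ independent Brownian motions is doing so.

## 1. Introduction

Let $d\ge2$ and $N\ge2$, and let $D\subset\mathbb R^d$ be bounded and open. In the Fleming–Viot system, particles $X^1,\dots,X^N$ start at arbitrary points of $D$ and move as independent Brownian motions. A particle that hits $\partial D$ jumps to the position of one of the other $N-1$ particles, chosen uniformly. Brownian exit times have no atoms, so two particles never jump at once. Let $\tau_k$ be the time of the $k$-th jump and let $\tau_\infty=\lim_k\tau_k$. *Non-extinction* means that $\tau_\infty=\infty$ almost surely.

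Write $z=(\tilde z,z_d)\in\mathbb R^{d-1}\times\mathbb R$. The domain $D$ is *Lipschitz with constant $L$* if $\partial D$ is covered by finitely many open balls $B_l$, each with an orthonormal coordinate system and an $L$-Lipschitz function $F_l$ such that
$$D\cap B_l=\{z: z_d>F_l(\tilde z)\}\cap B_l .$$

Consider the closed cone
$$K=K_{L,d}=\{z\in\mathbb R^d: z_d\ge L|\tilde z|\}.$$
Let $\lambda$ and $\phi>0$ be the first Dirichlet eigenvalue and eigenfunction of the cap that $K$ cuts from the unit sphere. Define $p=p(L,d)>0$ by $p(p+d-2)=\lambda$. Then
$$u(z)=|z|^p\phi(z/|z|)$$
is continuous on $K$, positive and harmonic in its interior, and zero on $\partial K$. Define $c(N,d)$ by
$$p\big(c(N,d),d\big)=2-2/N .$$
This is the constant $\cot\theta_{2-2/N,\,d}$ of [1].

**Theorem 1** (Bieniek–Burdzy–Finch [1], Theorem 5.1 of the arXiv version). *If $D$ is a bounded Lipschitz domain with constant $L<c(N,d)$, then $\tau_\infty=\infty$ almost surely. The constant $c(N,d)$ increases in $N$, decreases in $d$, and tends to $1/\sqrt{d-1}$ as $N\to\infty$.*

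The elementary properties of $c(N,d)$ are checked in Section 4. In particular, $L<c(N,d)$ is equivalent to
$$N(1-p/2)>1, \tag{1}$$
which we assume in Sections 2 and 3.

### Earlier results

Non-extinction in arbitrary domains was asserted by Burdzy, Hołyst and March [3], but the proof has an error (see [1]). Löbus [11] proved it under a boundary smoothness assumption, and Villemonais [13] gave a non-explosion criterion for general diffusions.

For non-smooth domains and many particles, the main results are Theorem 1 and the simultaneous work of Grigorescu and Kang [7]. They treat domains with interior and exterior cones, the interior cone being sufficiently wide, including Lipschitz domains with integrable Martin kernel. Their work covers any number of particles, non-uniform jump rules and other diffusions; we do not reprove it in that generality.

For $N=2$, where $c(2,d)=0$, Kwaśnicki [8] proved non-extinction in every bounded domain. For each $N\ge3$, a recent preprint of Lin and Lu [10] constructs a bounded domain in $\mathbb R^3$ in which extinction has positive probability.

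### What is new

The contribution is the proof. The proof in [1] builds an auxiliary process from Brownian excursions out of the vertex of a cone. It identifies the zero set of that process using a refined boundary Harnack principle and two-sided estimates for cone exit times. It then couples infinitely many copies of the process to each particle, and applies Hawkes's theorem on intersections of ranges of stable subordinators. The treatment of Lipschitz domains in [7] goes through the potential theory of the Martin kernel.

We use none of these tools. From [1] we keep the plan of confining the jump times to $N$ independent thin sets. We read these sets directly off the driving Brownian motions, so no auxiliary diffusion or coupling is needed. Besides the function $u$, the tools are the strong Markov property, optional stopping, the Burkholder–Davis–Gundy inequality and Lévy's zero–one law. Section 5 shows that the argument also works under an interior cone condition alone.

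Brownian cone times go back to Burdzy [2], Shimura [12] and Le Gall [9]. In the plane, our thin sets are essentially the "ancestor-free times" of Duplantier, Miller and Sheffield [5]. We borrow the notion but use no result about it. The martingale step in Lemma 2 is Burkholder's [4], and the truncation in Lemma 3 is a standard device of renewal theory (see Erickson [6]).

## 2. Cone intervals

Let $W$ be a standard Brownian motion in $\mathbb R^d$ with $W_0=0$. Call $[s,t]\subset[0,\infty)$ a *cone interval* of $W$ if
$$W_v-W_s\in K\qquad\text{for all }v\in[s,t].$$
An initial segment of a cone interval is again a cone interval.

Let $e=(0,\dots,0,1)$, and put
$$T=\inf\{t: e+W_t\in\partial K\},\qquad m(t)=\mathbb E(T\wedge t).$$
We have $0<T<\infty$ almost surely, because $e$ is interior to $K$ and $K$ lies in a half-space.

**Lemma 2.** *For $0<\varepsilon<1$,*
$$\liminf_{t\to\infty}\frac{m(\varepsilon t)}{m(t)}\le\varepsilon^{1-p/2}.$$

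*Proof.* Otherwise there is $\beta\in(0,1-p/2)$ with $m(t)\le\varepsilon^{-\beta}m(\varepsilon t)$ for all large $t$. Iterating gives $m(t)=O(t^\beta)$. Hence $\mathbb P(T>t)\le m(t)/t=O(t^{\beta-1})$, and so $\mathbb E\,T^{p/2}<\infty$.

By the Burkholder–Davis–Gundy inequality,
$$\mathbb E\sup_{t\le T}|W_t|^p\le C\,\mathbb E\,T^{p/2}<\infty .$$
Since $0\le u(z)\le C'|z|^p$, the local martingale $u(e+W_{t\wedge T})$ is dominated by an integrable random variable. Therefore $u(e)=\mathbb E\,u(e+W_T)=0$, a contradiction. ∎

**Lemma 3.** *Fix $0<\varepsilon<1$. Let $q(a)$ be the probability that $[a,a+\varepsilon]$ is contained in no cone interval of $W$. Then $q(a)\le2\varepsilon^{1-p/2}$ for all $a\ge1$.*

*Proof.* For $\delta>0$, place a cone with its vertex at distance $\delta$ below the current position of $W$, wait until $W$ hits its boundary, and repeat:
$$\sigma_0=0,\qquad \sigma_n=\inf\{t>\sigma_{n-1}:\ \delta e+W_t-W_{\sigma_{n-1}}\in\partial K\}.$$
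By the strong Markov property and scaling, the gaps $\xi_n=\sigma_n-\sigma_{n-1}$ are independent copies of $\delta^2T$. Let
$$A_\delta=\{a\in[0,1]:\ (a,a+\varepsilon]\text{ contains some }\sigma_n\}.$$

We first bound the Lebesgue measure $|A_\delta|$. Put
$$S(h)=\sum_{n\ge1}\mathbf 1_{\{\sigma_{n-1}\le1\}}\,(\xi_n\wedge h).$$
The part of $A_\delta$ in $[\sigma_{n-1},\sigma_n)$ has length at most $\xi_n\wedge\varepsilon$, so $|A_\delta|\le S(\varepsilon)$. Also $S(1)\le2$: the last nonzero term is at most $1$, and the earlier terms sum to at most $1$. Since $\xi_n$ is independent of $\sigma_{n-1}$,
$$\mathbb E\,S(h)=\delta^2m(h\delta^{-2})\sum_{n\ge1}\mathbb P(\sigma_{n-1}\le1).$$
Comparing $h=\varepsilon$ with $h=1$ gives
$$\mathbb E|A_\delta|\le 2\,\frac{m(\varepsilon\delta^{-2})}{m(\delta^{-2})}.$$
By Lemma 2, there is a deterministic sequence $\delta_k\to0$ with
$$\liminf_k\mathbb E|A_{\delta_k}|\le2\varepsilon^{1-p/2}. \tag{2}$$

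Now let $a\in[0,1]$, and suppose that $a\notin A_{\delta_k}$ for infinitely many $k$. For each such $k$, let $s_k$ be the last of the corresponding times $\sigma_n$ in $[0,a]$. Then
$$\delta_ke+W_v-W_{s_k}\in K\qquad\text{for all }v\in[s_k,a+\varepsilon].$$
Along a subsequence, $s_k\to s\in[0,a]$. Since $W$ is continuous and $K$ is closed, $[s,a+\varepsilon]$ is a cone interval.

So if $[a,a+\varepsilon]$ lies in no cone interval, then $a\in A_{\delta_k}$ for all large $k$. Fatou's lemma and (2) give
$$\int_0^1q(a)\,da\le2\varepsilon^{1-p/2}.$$
Finally, $q$ is nonincreasing, because $W$ has stationary increments and increasing $a$ only allows the cone interval to start further before $a$. Hence $q(a)\le\int_0^1q$ for $a\ge1$. ∎

**Proposition 4.** *Let $W^1,\dots,W^N$ be independent standard Brownian motions. Almost surely, for all $0\le r<t$ there are an index $i$ and a time $s\in[r,t)$ such that $[s,t]$ is a cone interval of $W^i$.*

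*Proof.* Split $(1,2]$ into $n\ge2$ intervals $(a,a+1/n]$. By Lemma 3 and independence, the probability that one of them lies in no cone interval of any $W^i$ is at most
$$n\,\big(2n^{-(1-p/2)}\big)^N .$$
This tends to $0$ by (1). So, almost surely, every $t\in(1,2]$ is the right endpoint of a cone interval $[s,t]$ of some $W^i$, with $0\le s<t$.

Apply this to the Brownian motions $v\mapsto h^{-1/2}(W^i_{r'+hv}-W^i_{r'})$, simultaneously for all rational $r'\ge0$ and $h>0$. Given $r<t$, choose such $r'$ and $h$ with $r'\ge r$ and $r'+h<t\le r'+2h$. ∎

## 3. Proof of non-extinction

**Lemma 5.** *In any bounded open set, almost surely every particle jumps infinitely many times before $\tau_\infty$.*

*Proof.* Every $\tau_k$ is finite, so some particle jumps infinitely often. For $i\ne j$, let $E_{ij}$ be the event that particle $i$ jumps infinitely often and particle $j$ does not. It suffices to show that $\mathbb P(E_{ij})=0$.

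Let $\mathcal F_k$ be the history of the system up to and including the $k$-th jump. If that jump puts $i$ on top of $j$, the two particles are interchangeable from then on. The disjoint events $E_{ij}$ and $E_{ji}$ then have the same conditional probability, so $\mathbb P(E_{ij}\mid\mathcal F_k)\le1/2$.

At each of its jumps, $i$ chooses $j$ with probability $1/(N-1)$, independently of the past. So almost surely on $E_{ij}$, the last inequality holds for infinitely many $k$. But by Lévy's zero–one law, $\mathbb P(E_{ij}\mid\mathcal F_k)\to1$ almost surely on $E_{ij}$. Hence $\mathbb P(E_{ij})=0$. ∎

**Local coordinates.** The balls $B_l$ and the set $D$ form an open cover of the compact set $\overline D$. Choose $\rho>0$ so that each ball $B(x,\rho)$, $x\in D$, lies in one member of this cover. Let $R_x$ be the orthogonal matrix whose columns are the coordinate axes of the first $B_l$ containing $B(x,\rho)$. If there is no such ball, let $R_x=I$. Then
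$$y,z\in B(x,\rho),\quad y\in D,\quad z-y\in R_xK\quad\Longrightarrow\quad z\in D. \tag{3}$$
This is trivial if $B(x,\rho)\subset D$. Otherwise, in the coordinates of $B_l$,
$$z_d\ge y_d+L|\tilde z-\tilde y|>F_l(\tilde y)+L|\tilde z-\tilde y|\ge F_l(\tilde z).$$

**Construction of the system.** Take independent standard Brownian motions $W^1,\dots,W^N$ and, independently of them, the uniform choices used at the jumps. When particle $i$ starts or lands at a point $x$ at time $b$, let it follow
$$X^i_t=x+R_x(W^i_t-W^i_b) \tag{4}$$
until its own next jump.

The $N$ matrices in use during $[\tau_k,\tau_{k+1})$ are known at time $\tau_k$. By the strong Markov property and the orthogonal invariance of Brownian motion, conditionally on the past the particles move as independent Brownian motions from $\tau_k$ until $\tau_{k+1}$. So (4) constructs the Fleming–Viot system.

**Conclusion.** Fix an outcome for which the conclusions of Proposition 4 and Lemma 5 hold, and suppose that $\tau_\infty<\infty$.

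By continuity, there is $r_0<\tau_\infty$ such that each set $W^i([r_0,\tau_\infty])$ has diameter less than $\rho$. By Lemma 5, there is $r\in(r_0,\tau_\infty)$ such that every particle jumps during $[r_0,r]$. By Proposition 4, there are $i$ and $s\in[r,\tau_\infty)$ such that $[s,\tau_\infty]$ is a cone interval of $W^i$.

By the choice of $r$ and Lemma 5, particle $i$ has consecutive jump times $b,b'$ with
$$r_0\le b\le s<b'<\tau_\infty .$$
Put $x=X^i_b$, $y=X^i_s\in D$ and $z=X^i_{b'-}\in\partial D$. By (4) and the choice of $r_0$, both $y$ and $z$ lie in $B(x,\rho)$. Moreover,
$$z-y=R_x(W^i_{b'}-W^i_s)\in R_xK .$$
Now (3) gives $z\in D$, a contradiction. Hence $\tau_\infty=\infty$ almost surely. ∎

## 4. The constant

We use three standard facts about the first Dirichlet eigenvalue of a connected Lipschitz domain on a sphere. It is the only eigenvalue with a positive eigenfunction. It strictly increases when the domain shrinks. For a cap, it depends continuously on the radius.

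Thus $p(L,d)$ is continuous and strictly increasing in $L$. The harmonic polynomials $z_d$ and $(d-1)z_d^2-|\tilde z|^2$ show that
$$p(0,d)=1,\qquad p\big(1/\sqrt{d-1},\,d\big)=2 .$$
So $c(N,d)$ is well defined, increases in $N$ and tends to $1/\sqrt{d-1}$. Also, $L<c(N,d)$ is equivalent to (1).

For $L>0$, the cone $K_{L,d+1}$ is strictly contained in $\mathbb R\times K_{L,d}$. On the larger cone, $(w,z)\mapsto u(z)$ is positive and harmonic in the interior, zero on the boundary, and homogeneous of degree $p(L,d)$. Comparing eigenvalues gives $p(L,d+1)>p(L,d)$. Hence $c(N,d+1)<c(N,d)$ for $N\ge3$, while $c(2,d)=0$ for all $d$, as in [1]. This completes the proof of Theorem 1.

## 5. An interior cone condition suffices

This section is not needed for Theorem 1. It removes the assumption that $\partial D$ is locally a graph, and it imposes no exterior condition.

**Theorem 6.** *Let $D$ be bounded and open, and let $0\le L<c(N,d)$. Suppose that, for some $\rho>0$, every point of $D$ is the vertex of a congruent copy of $K\cap\overline B(0,2\rho)$ contained in $D$. Then $\tau_\infty=\infty$ almost surely.*

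*Proof.* Each of these truncated cones is compact, so it stays in $D$ when moved slightly backwards along its axis. We can therefore cover $D$ by open balls $V_1,V_2,\dots$ and find points $v_n$ and orthogonal matrices $Q_n$ such that the sets
$$C_n=(v_n+Q_n\operatorname{int}K)\cap B(v_n,2\rho)$$
satisfy $\overline{C_n}\subset D$ and $\overline{V_n}\subset C_n\cap B(v_n,\rho)$.

Construct the system so that, between its jumps, $X^i$ has the increments of $Y^i$, where $Y^1,\dots,Y^N$ are independent Brownian motions. Divide the time between consecutive jumps of a particle, and before its first jump, into *stages*. A stage that begins at $x$ uses the least $n$ with $x\in V_n$, and ends when the particle hits $\partial C_n$. Starting points in a compact subset of $D$ use only finitely many $n$, and $\operatorname{dist}(V_n,\partial C_n)>0$. So the stages accumulate only at the particle's next jump, and they partition $[0,\tau_\infty)$.

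Let $Q^i_t$ be the matrix $Q_n$ of the stage of particle $i$ at time $t$, with $Q^i_t=I$ for $t\ge\tau_\infty$. By Lévy's characterization, the processes
$$W^i_t=\int_0^t(Q^i_v)^{-1}\,dY^i_v$$
are independent Brownian motions. During a stage that uses $n$, the increments of $X^i$ are those of $Q_nW^i$.

Suppose that $\tau_\infty<\infty$, and choose $r_0,r,i,s$ as in Section 3. Let $[b,b')$ be the stage of particle $i$ that contains $s$, and let $n$ be its index. Then $r_0\le b<b'<\tau_\infty$, so $|X^i_{b'}-X^i_b|<\rho$ and hence $|X^i_{b'}-v_n|<2\rho$. Since $X^i_s\in C_n$ and $K$ is a convex cone,
$$X^i_{b'}\in X^i_s+Q_nK\subset v_n+Q_n\operatorname{int}K .$$
Thus $X^i_{b'}$ lies in the open set $C_n$, contradicting $X^i_{b'}\in\partial C_n$. ∎

## References

1. M. Bieniek, K. Burdzy and S. Finch, Non-extinction of a Fleming–Viot particle model, *Probab. Theory Related Fields* 153 (2012), 293–332; arXiv:0905.1999.
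2. K. Burdzy, Brownian paths and cones, *Ann. Probab.* 13 (1985), 1006–1010.
3. K. Burdzy, R. Hołyst and P. March, A Fleming–Viot particle representation of the Dirichlet Laplacian, *Comm. Math. Phys.* 214 (2000), 679–703.
4. D. L. Burkholder, Exit times of Brownian motion, harmonic majorization, and Hardy spaces, *Adv. Math.* 26 (1977), 182–205.
5. B. Duplantier, J. Miller and S. Sheffield, Liouville quantum gravity as a mating of trees, *Astérisque* 427 (2021); arXiv:1409.7055.
6. K. B. Erickson, The strong law of large numbers when the mean is undefined, *Trans. Amer. Math. Soc.* 185 (1973), 371–381.
7. I. Grigorescu and M. Kang, Immortal particle for a catalytic branching process, *Probab. Theory Related Fields* 153 (2012), 333–361.
8. M. Kwaśnicki, Fleming–Viot couples live forever, *Probab. Theory Related Fields* (2024); arXiv:2307.04143.
9. J.-F. Le Gall, Mouvement brownien, cônes et processus stables, *Probab. Theory Related Fields* 76 (1987), 587–627.
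10. Y. Lin and T. Lu, Branching explosion of Brownian Fleming–Viot systems, arXiv:2610.18802 (2026).
11. J.-U. Löbus, A stationary Fleming–Viot type Brownian particle system, *Math. Z.* 263 (2009), 541–581.
12. M. Shimura, Excursions in a cone for two-dimensional Brownian motion, *J. Math. Kyoto Univ.* 25 (1985), 433–443.
13. D. Villemonais, General approximation method for the distribution of Markov processes conditioned not to be killed, *ESAIM Probab. Stat.* 18 (2014), 441–467; arXiv:1106.0878.
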